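\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ee}{\mathrm e}
\newcommand{\hw}{\widehat\omega}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\newcommand{\tr}{^{\intercal}}
\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{req}[theo]{Remark}
\numberwithin{equation}{section}

\title{Algebraic independence of the ordinary and uniform\\ exponents of a linear subspace of $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subspace of $\R^n$ of dimension $d$ has $d(n-d)$ ordinary exponents of approximation by rational subspaces, one for each dimension and each angle, and as many uniform exponents. For $2\le d\le n-2$ we construct subspaces for which these $2d(n-d)$ exponents take any prescribed values in a non-empty open set. The exponents are therefore algebraically independent. Guillot proved the independence of $n-d$ ordinary exponents and conjectured it for all the ordinary ones, and Marnat treated the ordinary and uniform exponents of a line. We also prove the inequalities which replace Jarn\'ik's identity in this setting.
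\end{abstract}

\section{Introduction}

We recall the classical exponents and their extension to subspaces, then the known results on their joint spectrum. The new results and the plan of the paper follow.

\subsection{Classical Diophantine approximation}

For an irrational number $x$, consider the system $1\le b\le H$, $|bx-a|\le H^{-\omega}$ in integers $a,b$. Asking for a solution for arbitrarily large $H$ defines an ordinary exponent, which takes every value in $[1,+\infty]$. Asking for a solution for all large $H$ defines a uniform exponent, which is always $1$. Khintchine \cite{K} found that uniform exponents are no longer constant in higher dimension. One may then ask which relations hold between all these exponents.

\subsection{Rational approximation of linear subspaces}

The setting is due to Schmidt \cite{S}. Let $A\subset\R^n$ be a subspace of dimension $d\in\llbracket1,n-1\rrbracket$, and put $c=n-d$. The height $H(B)$ of a rational subspace $B$ is the covolume of $B\cap\Z^n$ in $B$. If $\dim B=e$, let $s_1\le\dots\le s_{\min(d,e)}$ be the sines of the principal angles between $A$ and $B$. The first $g=\max(0,d+e-n)$ of them vanish, and as in \cite{G1} we put $\psi_j(A,B)=s_{j+g}$ for $1\le j\le\min(d,e)-g$. We call $A$ \emph{totally irrational} if $\psi_j(A,B)\ne0$ for all $j$ and all rational $B$.

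\begin{defi}
Let $A$ be totally irrational. The ordinary exponent $\mu_n(A|e)_j$ is the supremum of the $\mu$ such that $\psi_j(A,B)\le H(B)^{-\mu}$ for infinitely many rational $B$ of dimension $e$. The uniform exponent $\hw_n(A|e)_j$ is the supremum of the $\omega$ such that, for all large $H$, some rational $B$ of dimension $e$ satisfies
\[
H(B)\le H\qquad\text{and}\qquad H(B)\,\psi_j(A,B)\le H^{-\omega}.
\]
\end{defi}

For $d=1$ these are the uniform exponents of \cite{BL,M}. The factor $H(B)$ does not appear in the definition recalled in the introduction of \cite{G1}, but it is part of the normalisation in which the theorems of Jarn\'ik and Marnat are proved.

We index the pairs $(e,j)$ by the set of \emph{types}
\[
T=\llbracket0,d-1\rrbracket\times\llbracket0,c-1\rrbracket .
\]
The type $\tau=(p,q)$ corresponds to $e=d-p+q$ and $j=\min(d-p,c-q)$, that is, to the sine $s_{d-p}$. This is a bijection, and we write $\psi_\tau$, $\mu_\tau(A)$ and $\hw_\tau(A)$. We order $T$ coordinatewise, and put $|\tau|=p+q$ and $0=(0,0)$. The types $(1,0)$, $0$ and $(0,1)$ refer to the last angle in dimensions $d-1$, $d$ and $d+1$.

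\subsection{Known results on the spectrum of the exponents}

For $d=1$, Roy \cite{R} determined the joint spectrum of the $n-1$ ordinary exponents. For general $d$, the values of one ordinary exponent of the last angle were studied by Joseph \cite{Jo} and determined by de Saxc\'e \cite{Sa}.

Guillot \cite{G1,G2} proved that the joint spectrum of the $n-d$ exponents $\mu_n(\cdot|e)_1$, $1\le e\le n-d$, contains a non-empty open set. He obtained the same conclusion for other families of $n-d$ ordinary exponents when $d$ divides $n$. He conjectured in \cite{G1} that all $d(n-d)$ ordinary exponents are algebraically independent.

Uniform exponents can be related. For a line in $\R^3$, Jarn\'ik \cite{J} proved that $\hw_3(A|1)_1+1/\hw_3(A|2)_1=1$. Marnat \cite{M} showed that for lines in $\R^n$ with $n\ge4$, the $2(n-1)$ ordinary and uniform exponents are algebraically independent.

\subsection{Main results}

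\begin{theo}\label{th:open}
Let $2\le d\le n-2$. The image of the map $A\mapsto(\mu_\tau(A),\hw_\tau(A))_{\tau\in T}$, defined on the totally irrational subspaces of dimension $d$, contains a non-empty open subset of $\R^{2d(n-d)}$.
\end{theo}

\begin{cor}\label{cor:indep}
Let $1\le d\le n-1$. The $2d(n-d)$ functions $\mu_n(\cdot|e)_j$ and $\hw_n(\cdot|e)_j$, considered where they are all finite, are algebraically independent over $\R$ if and only if $n\ge4$.
\end{cor}

This extends Marnat's theorem to all dimensions and all angles. Guillot's conjecture is the part of the statement which concerns the ordinary exponents alone.

Theorem~\ref{th:open} comes from a construction with prescribed exponents. Let $C>1$. A family $\gamma=(\gamma_\tau)_{\tau\in T}$ of positive reals is \emph{$C$-admissible} if
\begin{gather}
\gamma_{1,0}>C,\qquad\gamma_{0,1}>C,\qquad
\gamma_\sigma^{1/|\sigma|}>C\gamma_\tau^{1/|\tau|}\quad\text{for }0<\tau<\sigma,\label{adm1}\\
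\max(\xi,\eta)<\frac1{\gamma_0}-1<\xi+\eta,\qquad\text{where }
\xi=\frac1{\gamma_{1,0}-1},\quad\eta=\frac1{\gamma_{0,1}-1}.\label{adm2}
\end{gather}

\begin{theo}\label{th:main}
Let $2\le d\le n-2$. There is $C>1$, depending only on $n$, such that for every compact set $\KK$ of $C$-admissible families there is $R>1$ with the following property. Let $\gamma\in\KK$, and let $(\beta_\tau)_{\tau\in T}$ be reals with
\[
\beta_0>R\qquad\text{and}\qquad\beta_\sigma>R\beta_\tau\quad\text{for }\tau<\sigma .
\]
Then there is a totally irrational subspace $A$ of dimension $d$ such that
\[
\forall\,\tau\in T,\qquad\mu_\tau(A)=\beta_\tau\quad\text{and}\quad\hw_\tau(A)=\gamma_\tau .
\]
\end{theo}

Condition \eqref{adm2} confines $\gamma_0$ to a short interval. The next theorem shows that such a restriction is necessary.

\begin{theo}\label{th:jarnik}
Let $A$ be totally irrational of dimension $d$, with $2\le d\le n-2$, and write $\hw_\tau=\hw_\tau(A)$.
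\begin{enumerate}[label=(\roman*)]
\item If $\hw_{1,0}>1$ and $\hw_{0,1}>1$, then
\[
\frac1{\hw_0}-1\le\frac1{\hw_{1,0}-1}+\frac1{\hw_{0,1}-1}.
\]
\item If $\hw_0>1/2$, then $\hw_0\le1$ and
\[
\hw_{1,0}\ge\frac{\hw_0}{1-\hw_0}+\frac1{d-1},\qquad
\hw_{0,1}\ge\frac{\hw_0}{1-\hw_0}+\frac1{c-1}.
\]
\end{enumerate}
\end{theo}

\begin{req}
By Theorem~\ref{th:main}, inequality (i) is best possible for all values of $\hw_{1,0}$ and $\hw_{0,1}$ in $(C,+\infty)$. For planes in $\R^4$, the inequalities (i) and (ii) are exactly the non-strict form of \eqref{adm2}. In that case the spectrum of $(\hw_{1,0},\hw_0,\hw_{0,1})$ is thus determined in this range, up to its boundary. We do not describe the whole joint spectrum, and \eqref{adm1} is only a sufficient condition.
\end{req}

\subsection{Plan of the paper}

The subspace $A$ will be the graph of a lacunary series of rational matrices of rank one. Lacunary series are also the basis of the constructions of Joseph and Guillot, and moving along successive rational lines to obtain large uniform exponents goes back to Khintchine. Unlike \cite{G1}, we do not identify the best approximations. We build pieces of the series in which one exponent can be moved across its target while the others keep a margin. An intermediate value argument then gives the exact value.

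\textbf{Section~\ref{s:tools}} contains elementary tools. \textbf{Section~\ref{s:thin}} gives a combinatorial criterion for a rational subspace to remain close to $A$ through several terms of the series. The pieces which control the uniform exponents are built in \textbf{Section~\ref{s:models}}. Theorem~\ref{th:main} is proved in \textbf{Section~\ref{s:constr}}, the independence statements in \textbf{Section~\ref{s:indep}}, and Theorem~\ref{th:jarnik} in \textbf{Section~\ref{s:jarnik}}.

\section{Tools}\label{s:tools}

From now on $d,c\ge2$. Vectors carry the Euclidean norm and matrices the operator norm. We write $h(B)=\log H(B)$. Implied constants depend only on $n$, unless a subscript indicates otherwise. We use Schmidt's duality \cite{S}:
\begin{equation}\label{dual}
H(B^\perp)=H(B),\qquad\psi_{(p,q)}(A,B)=\psi_{(q,p)}(A^\perp,B^\perp).
\end{equation}

\subsection{The approximation function of a graph}

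For a real $c\times d$ matrix $M$, let $A_M=\{(x,Mx)\}\subset\R^d\times\R^c$. If $\tau=(p,q)$ and $\dim B=d-p+q$, let $\delta_\tau(M,B)$ be the $(q+1)$-th largest singular value of
\[
\Phi_B(M):B\to\R^c,\qquad(x,y)\mapsto y-Mx .
\]
It is a $1$-Lipschitz function of $M$. Assume $\|M\|\le1$. Then $\|y-Mx\|$ lies between the distance from $(x,y)$ to $A_M$ and twice that distance. By the min-max principle,
$\psi_\tau(A_M,B)\le\delta_\tau(M,B)\le2\psi_\tau(A_M,B)$. For $h\ge0$ put
\[
\Psi_\tau(M,h)=\max_{h(B)\le h}\Bigl(-\log\bigl(H(B)\,\delta_\tau(M,B)\bigr)\Bigr)\in\R\cup\{+\infty\},
\]
where $B$ is rational of dimension $d-p+q$. This is a non-decreasing function of $h$. The subspace $A_M$ is totally irrational if and only if all these functions are finite. In that case the definitions give
\begin{equation}\label{limits}
\hw_\tau(A_M)=\liminf_{h\to\infty}\frac{\Psi_\tau(M,h)}h,\qquad
\max\bigl(0,\mu_\tau(A_M)-1\bigr)=\limsup_{h\to\infty}\frac{\Psi_\tau(M,h)}h .
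\end{equation}

We say that a rational matrix $M$ has \emph{size at most $D$} if $\|M\|\le1/2$ and its entries have a common denominator $b\ge1$ with $n\log(2b)+C_0\le D$. The constant $C_0=C_0(n)\ge1$ will be fixed in Lemma~\ref{l:thin}.

\begin{lem}\label{l:basic}
For matrices of norm at most $1$, the following properties hold.
\begin{enumerate}[label=(\alph*)]
\item $\Psi_\tau(X,h)\ge-\log\|X\|$ for all $h\ge0$.
\item $\Psi_\tau\le\Psi_\sigma$ if $\tau\le\sigma$.
\item If $\kappa>0$ and $\|M-M'\|\le\ee^{-(\kappa+1)h}$, then $\min(\kappa h,\Psi_\tau(M,h))$ and $\min(\kappa h,\Psi_\tau(M',h))$ differ by at most $\log2$.
\item If $M$ has size at most $D$, then
\[
\Psi_\tau(M+X,h+D)\ge\Psi_\tau(X,h)-D,\qquad
\Psi_\tau(X,h+D)\ge\Psi_\tau(M+X,h)-D .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Take $B=U\times V$, with coordinate subspaces $U\subset\R^d$ of codimension $p$ and $V\subset\R^c$ of dimension $q$. Then $H(B)=1$ and $\delta_\tau(0,B)=0$.

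(b) To increase $q$ by one, add to $B$ a coordinate vector which it does not contain. To increase $p$ by one, intersect $B$ with a coordinate hyperplane which does not contain it. Neither operation increases the height, and by interlacing of singular values neither increases $\delta$.

(c) The function $\exp(-\Psi_\tau(\cdot,h))$ is $\ee^h$-Lipschitz, so it changes by at most $\ee^{-\kappa h}$.

(d) Let $S(x,y)=(x,y-Mx)$. The matrices $bS$ and $bS^{-1}$ are integral of norm at most $2b$, hence
\begin{equation}\label{shear}
|h(SB)-h(B)|\le n\log(2b).
\end{equation}
Moreover $\Phi_B(M+X)=\Phi_{SB}(X)\circ S$, so $\delta_\tau(M+X,B)$ and $\delta_\tau(X,SB)$ are within a factor $2$ of each other.
\end{proof}

\subsection{Rational lines of matrices of rank one}

\begin{lem}\label{l:line}
Let $E=uv\tr$ with $u\in\Z^c$ and $v\in\Z^d$ non-zero. Let $X=\theta E$, with $\theta\in\R$ and $\|X\|\le1$. Then $\Psi_\tau(X,h)=+\infty$ for $\tau\ne0$ and $h\ge\log\|E\|$. Moreover, for all $h\ge0$,
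\[
\Psi_0(X,h)\ge h-\log\|E\|-O(1).
\]
\end{lem}

\begin{proof}
For the types $(1,0)$ and $(0,1)$, take $B=v^\perp\times\{0\}$ and $B=\R^d\times\R u$. The other non-zero types follow from Lemma~\ref{l:basic}(b).

For $\tau=0$ we may assume $N=\ee^h/3\ge\|E\|$, since $\Psi_0\ge0$. Dirichlet's theorem gives integers $a,b$ with $1\le b\le N$ and $|b\theta-a|\le1/N$. Then $\|aE\|\le2b$. Let $B$ be the graph of $aE/b$. As $E$ has rank one, $B$ has a Pl\"ucker vector whose non-zero coordinates are, up to sign, $b$ and entries of $aE$. Hence $H(B)\le3b\le\ee^h$ and $H(B)\delta_0(X,B)\le3\|E\|/N$.
\end{proof}

\section{New tools: thin families of matrices}\label{s:thin}

\subsection{Definition and examples}

\begin{defi}
Let $\tau=(p,q)$. A finite family of matrices $u_iv_i\tr$ is \emph{$\tau$-thin} if it can be split into two parts such that the $v_i$ of the first part span a space of dimension at most $p$, and the $u_i$ of the second part span a space of dimension at most $q$. Otherwise it is \emph{$\tau$-thick}.
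\end{defi}

A family with at most $|\tau|$ members is $\tau$-thin. To each $\sigma=(p,q)\in T$ we attach two families. The first consists of the $|\sigma|+1$ matrices
\[
F_i^\sigma=(1,i,\dots,i^q,0,\dots,0)\tr\,(1,i,\dots,i^p,0,\dots,0),\qquad0\le i\le|\sigma| .
\]
The second, $\EE_\sigma$, consists of the elementary $c\times d$ matrices $E_{ij}$ with $i\le q$ or $j\le p$. We let $\FF$ be the finite set formed by all the $F_i^\sigma$, all the $E_{ij}$ and the zero matrix, for which we take $u=v=0$.

\begin{lem}\label{l:examples}
\begin{enumerate}[label=(\alph*)]
\item The family $(F_i^\sigma)_i$ is $\sigma$-thick. It is $\tau$-thin if $\tau\not\le\sigma$.
\item The family $\EE_\sigma$ is $\tau$-thin if and only if $\tau\ge\sigma$. The family $\EE_\sigma\cup\{E_{cd}\}$ is $\sigma$-thick.
\item The family of all the $E_{ij}$ is $\tau$-thick for every $\tau\in T$.
\end{enumerate}
\end{lem}

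\begin{proof}
(a) By Vandermonde's determinant, any $p+1$ of the $v_i$ are independent, and so are any $q+1$ of the $u_i$. A $\sigma$-thin subfamily therefore has at most $p+q$ members. The second assertion holds because the $v_i$ span a space of dimension $p+1$ and the $u_i$ a space of dimension $q+1$.

(b), (c) A set of elementary matrices is $(p',q')$-thin if and only if their positions are covered by $p'$ columns and $q'$ rows. Since $p'<d$ and $q'<c$, such a cover must use every complete column and every complete row of the set. All three assertions follow.
\end{proof}

\subsection{Thin families give approximations}

\begin{lem}\label{l:thin}
Let $M$ have size at most $D$, and let $\EE$ be a $\tau$-thin family in $\FF$, possibly empty. There is a rational subspace $B$ with $h(B)\le D$ such that $\delta_\tau(M+X,B)=0$ for every $X$ in the real span of $\EE$. In particular $\Psi_\tau(M,D)=+\infty$.
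\end{lem}

\begin{proof}
By thinness there are rational subspaces $U\subset\R^d$ of codimension $p$ and $V\subset\R^c$ of dimension $q$ with $EU\subset V$ for all $E\in\EE$. Fix such a pair for each of the finitely many $(\tau,\EE)$, and choose $C_0\ge1$ larger than all the $h(U\times V)$. Take $B=S^{-1}(U\times V)$, with $S$ as in \eqref{shear}. Then $h(B)\le D$, and the image of $\Phi_B(M+X)$ lies in $V$.
\end{proof}

\subsection{Thick families exclude approximations}

\begin{lem}\label{l:thick}
There is $C_1=C_1(n)\ge100n$ with the following property. Let $M$ have size at most $D$, and let $E_0,\dots,E_m\in\FF$ be a $\tau$-thick family, with $m\le dc$. Let $a_0\ge C_1D$ and $a_{i+1}\ge C_1a_i$ for $i<m$. Then every rational $B$ of dimension $d-p+q$ with $h(B)\le D$ satisfies
\[
\delta_\tau\Bigl(M+\sum_{i=0}^m\ee^{-a_i}E_i,\;B\Bigr)\ge\ee^{-2a_m}.
\]
\end{lem}

\begin{proof}
Write $E_i=u_iv_i\tr$ and $\Phi(t)=\Phi_B(M+\sum t_iE_i)$. Let $\pi(x,y)=x$.

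We first show that $\Phi(t)$ has rank greater than $q$ for some $t\in\R^{m+1}$. The argument is classical for spaces of matrices of bounded rank, see \cite{F}. Suppose that the maximal rank is $r\le q$, and that it is reached at $t^*$. Put $U=\pi(\ker\Phi(t^*))$ and $V=\operatorname{im}\Phi(t^*)$. We have $E_iU\subset V$, because otherwise a small change of $t_i^*$ would increase the rank. Thus for each $i$, either $v_i\in U^\perp$ or $u_i\in V$. The kernel of $\Phi(t^*)$ lies in a graph, so $\pi$ is injective on it, and $\dim U=d-p+q-r\ge d-p$. As $\dim V\le q$, the family is $\tau$-thin, a contradiction.

By Minkowski's second theorem, $B$ has a basis of integer vectors of norm $O(H(B))$. In this basis some minor $f(t)$ of order $q+1$ of $\Phi(t)$ is a non-zero polynomial. It has degree at most one in each $t_i$, since $E_i$ has rank at most one. Its coefficients lie in $b^{-n}\Z$, where $b$ is the denominator of $M$. The non-zero ones therefore have absolute value between $\ee^{-D}$ and $\ee^{O(D)}$.

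Now take $t_i=\ee^{-a_i}$. Two distinct squarefree monomials in the $t_i$ differ by a factor at least $\ee^{a_0}$. If $C_1$ is large, the largest monomial occurring in $f$ dominates, and
\[
|f(t)|\ge\tfrac12\exp(-D-a_0-\dots-a_m).
\]
On the other hand $|f(t)|\ll H(B)^n\,\delta_\tau(M+\sum t_iE_i,B)$, since $\|\Phi(t)\|\le2$. As $\sum a_i\le\frac32a_m$ and $D\le a_m/C_1$, the lemma follows for $C_1$ large.
\end{proof}

\section{Matrices with controlled uniform approximation}\label{s:models}

Fix a real $K\ge1$. We measure the uniform approximation of a matrix beyond the scale $D$ by
\[
\Omega_\tau(M,D)=\min\Bigl(K,\ \inf_{h>D}\frac{\Psi_\tau(M,h)}h\Bigr),\qquad\Omega_\tau(X)=\Omega_\tau(X,0).
\]

\subsection{A model for the types with $|\sigma|\ge2$}

\begin{lem}\label{l:cluster}
Let $m=|\sigma|\ge2$ and $X=\sum_{i=0}^m\ee^{-a_i}F_i^\sigma$. Assume that $\ee^{a_i}$ is an integer and $a_{i+1}\ge C_1a_i$ for all $i<m$, and that $a_0$ is large in terms of $n$ and $K$. Then
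\begin{align}
\Omega_\tau(X)&=K&&\text{if }\tau\not\le\sigma,\label{c1}\\
\Omega_\tau(X)&\ge\min\Bigl(K,\ \frac1{6n}\min_{0\le i\le m-|\tau|}\frac{a_{i+|\tau|}}{a_i}\Bigr)&&\text{if }0<\tau\le\sigma,\label{c2}\\
\Omega_\sigma(X)&\le2C_1\,a_m/a_0,\label{c3}\\
\Omega_0(X)&\ge1-O\Bigl(\frac1{a_0}+\max_{i<m}\frac{a_i}{a_{i+1}}\Bigr).\label{c4}
\end{align}
\end{lem}

\begin{proof}
Let $X_i=\sum_{l<i}\ee^{-a_l}F_l^\sigma$. For $i\le m$ this matrix has size at most $D_i$, where $D_0=n\log2+C_0$ and $D_i=3na_{i-1}$ for $i\ge1$. Put $D_{m+1}=+\infty$. For $h\le D_0$ we have $\Psi_\tau(X,h)\ge Kh$ by Lemma~\ref{l:basic}(a). Equality \eqref{c1} then follows from Lemmas~\ref{l:examples}(a) and~\ref{l:thin}. Inequality \eqref{c3} follows from Lemma~\ref{l:thick} with $M=0$ and $D=a_0/C_1$.

Let $D_i\le h<D_{i+1}$ and $0<\tau\le\sigma$. Apply Lemma~\ref{l:thin} to $X_i$ and to the matrices $F_l^\sigma$ with $i\le l<i+|\tau|$ and $l\le m$. If $i+|\tau|>m$, we get $\Psi_\tau(X,h)=+\infty$. Otherwise
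\[
\Psi_\tau(X,h)\ge a_{i+|\tau|}-D_i-O(1)\ge\tfrac12a_{i+|\tau|},
\]
while $h\le3na_i$. This proves \eqref{c2}.

Consider the same range of $h$ for $\tau=0$. If $h\le a_i/2$, the graph of $X_i$ gives $\Psi_0(X,h)\ge a_i-D_i-O(1)\ge h$. Suppose $h>a_i/2$. Lemmas~\ref{l:line} and~\ref{l:basic}(d) give $\Psi_0(X_{i+1},h)\ge h-O(D_i)$. Since $\|X-X_{i+1}\|\le\ee^{-2h}$, Lemma~\ref{l:basic}(c) with $\kappa=1$ gives the same bound for $X$. Hence $\Psi_0(X,h)/h\ge1-O(D_i/a_i)$, which proves \eqref{c4}.
\end{proof}

\subsection{A model for the types with $|\sigma|\le1$}

In view of Theorem~\ref{th:jarnik}, estimates up to a constant factor cannot separate the three remaining exponents. We compute them asymptotically.

\begin{lem}\label{l:special}
Let $N_1=\ee^{l_1}$ and $N_2=\ee^{l_2}$ be integers, and let $\theta=\ee^{-w}$ with $w\ge2(l_1+l_2)$. Put
\[
X=\theta uv\tr,\qquad v=(1,1/N_1,0,\dots,0)\tr\in\R^d,\qquad u=(1,1/N_2,0,\dots,0)\tr\in\R^c .
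\]
Let $w\to\infty$, with $l_1/w$ and $l_2/w$ bounded away from $0$. Then $\Omega_\tau(X)=K$ for $|\tau|\ge2$, and
\begin{gather*}
\Omega_{1,0}(X)=\min\Bigl(K,1+\frac w{l_1}\Bigr)+o(1),\qquad
\Omega_{0,1}(X)=\min\Bigl(K,1+\frac w{l_2}\Bigr)+o(1),\\
\Omega_0(X)=\frac w{w+l_1+l_2}+o(1).
\end{gather*}
\end{lem}

\begin{proof}
$\bullet$ \emph{Types with $|\tau|\ge2$.} By Lemma~\ref{l:basic}(b), it suffices to treat those of $(2,0)$, $(1,1)$, $(0,2)$ which belong to $T$. Take respectively
\[
B=\{x_1=x_2=0\}\times\{0\},\qquad B=\R^d\times\{0\},\qquad B=\R^d\times(\R^2\times\{0\}^{c-2}).
\]
In each case $H(B)=1$ and $\delta_\tau(X,B)=0$.

$\bullet$ \emph{Type $(1,0)$.} The subspace $\{x_1=0\}\times\{0\}$ gives $\Psi_{1,0}(X,h)\ge w+l_1-1$ for all $h\ge0$. The subspace $v^\perp\times\{0\}$ gives $\Psi_{1,0}(X,h)=+\infty$ for $h\ge l_1+1$. It remains to show that $\Psi_{1,0}(X,l_1)\le w+l_1$.

Let $H(B)\le N_1$. We may assume $\delta_{1,0}(X,B)\le\theta$. Take a basis of $B$ made of integer vectors $(x,y)$ of norm $O(N_1)$. They satisfy $\|y\|\ll\theta N_1$, hence $y=0$. So $B=z^\perp\times\{0\}$, with $z\in\Z^d$ of norm $H(B)$. The integer vector $N_1v$ is primitive and longer than $z$, so it is not proportional to $z$. Therefore
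\[
H(B)\,\delta_{1,0}(X,B)=\theta\,\|u\|\,\|v\wedge z\|\ge\theta/N_1 .
\]

$\bullet$ \emph{Type $(0,1)$.} This follows from the previous case and \eqref{dual}, since $A_X^\perp$ is the graph of $-X\tr$ over $\R^c$.

$\bullet$ \emph{Type $0$.} The matrix $E=N_1N_2uv\tr$ is integral and has an entry equal to $1$. Lemmas~\ref{l:basic}(a) and~\ref{l:line} give
\[
\Psi_0(X,h)\ge\max(w,\,h-l_1-l_2)-O(1),
\]
whence the lower bound for $\Omega_0(X)$. For the upper bound it suffices to show that $H(B)\delta_0(X,B)\gg\theta$ whenever $H(B)\le N_1N_2/(2\theta)$.

We may assume $\delta_0(X,B)\le1/2$. Then $B$ is the graph of a matrix of norm at most $3$. Its Pl\"ucker coordinates express this matrix as $Z/b$, with $Z$ integral and $1\le b\le H(B)$. Thus $H(B)\delta_0(X,B)\gg\|Z-bX\|$. If $Z\notin\Z E$, the distance from $Z$ to $\R E$ is $\gg1/\|E\|\gg\theta$. If $Z=0$, then $\|Z-bX\|\ge\theta$. If $Z$ is a non-zero multiple of $E$, then $\|Z-bX\|\ge\|E\|/2$, because $\|bX\|\le\|E\|/2$.
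\end{proof}

\subsection{Moving one exponent across its target}

Let $C=C(n)$ be large, and let $\KK$ be a compact set of $C$-admissible families. From now on
\[
K=1+\max_{\gamma\in\KK}\max_{\tau\in T}\gamma_\tau .
\]

\begin{prop}\label{p:segment}
There are $\varepsilon>0$ and $s_0$, depending only on $n$ and $\KK$, such that for all $\gamma\in\KK$, $\sigma\in T$ and $s\ge s_0$ there is a segment of matrices $I=[X_-,X_+]$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The matrices $X_\pm$ have size $O_\KK(s)$, and $I$ is parallel to an integer matrix $E$ of rank one with $\log\|E\|=O_\KK(s)$.
\item Every $X\in I$ satisfies $\|X\|\le\ee^{-s}$, and $\Omega_\tau(X)\ge\gamma_\tau+\varepsilon$ for all $\tau\ne\sigma$.
\item $\Omega_\sigma(X_-)\le\gamma_\sigma-\varepsilon$ and $\Omega_\sigma(X_+)\ge\gamma_\sigma+\varepsilon$.
\end{enumerate}
\end{prop}

\begin{proof}
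$\bullet$ \emph{First case: $m=|\sigma|\ge2$.} Let $\rho=\gamma_\sigma^{1/m}$ and $\Lambda=5C_1$. By \eqref{adm1} and \eqref{adm2},
\begin{equation}\label{rho}
\rho>C\min(\gamma_{1,0},\gamma_{0,1})>\frac C{1-\gamma_0}.
\end{equation}
In Lemma~\ref{l:cluster}, take $\ee^{a_i}=\lceil\exp(2s\rho^i)\rceil$ for $i<m$. Let $\ee^{a_m}$ run through the real interval from $\lceil\exp(2s\rho^m/\Lambda)\rceil$ to $\lceil\exp(2s\rho^m\Lambda)\rceil$. This describes a segment $I$ satisfying (i) and the bound on $\|X\|$. All the ratios $a_{i+1}/a_i$ are at least $\rho/(2\Lambda)$, so the lemma applies if $C$ and $s$ are large.

By \eqref{c3} and \eqref{c2} we have $\Omega_\sigma(X_-)\le\gamma_\sigma/2$ and $\Omega_\sigma(X_+)\ge\min(K,2\gamma_\sigma)$, which gives (iii). For $\tau\not\le\sigma$, property (ii) follows from \eqref{c1}. For $0<\tau<\sigma$, \eqref{c2} and \eqref{adm1} give
\[
\Omega_\tau(X)\ge\min\Bigl(K,\frac{\rho^{|\tau|}}{7n\Lambda}\Bigr)\ge\min(K,2\gamma_\tau).
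\]
Finally \eqref{c4} and \eqref{rho} give $1-\Omega_0(X)\le O(\Lambda/\rho)\le(1-\gamma_0)/2$. The requirements on $C$ depend only on $n$.

$\bullet$ \emph{Second case: $|\sigma|\le1$.} Let $J=1/\gamma_0-1$ and
\[
(\xi',\eta')=
\begin{cases}
\bigl(\xi,\ (J-\xi)/2\bigr)&\text{if }\sigma=(1,0),\\
\bigl((J-\eta)/2,\ \eta\bigr)&\text{if }\sigma=(0,1),\\
\frac J{\xi+\eta}\,(\xi,\eta)&\text{if }\sigma=0 .
\end{cases}
\]
These numbers are positive by \eqref{adm2}, and $\xi'+\eta'\le1/8$ for $C\ge17$. The functions
\[
f_{1,0}(t)=1+\frac t{\xi'},\qquad f_{0,1}(t)=1+\frac t{\eta'},\qquad f_0(t)=\frac t{t+\xi'+\eta'}
\]
are strictly increasing. By \eqref{adm2} we have $f_\sigma(1)=\gamma_\sigma$, and $f_\tau(1)>\gamma_\tau$ for the two other types. By compactness there is $\varepsilon'\in(0,1/4)$ such that $f_\tau(1-\varepsilon')>\gamma_\tau$ for these two types and all $\gamma\in\KK$.

In Lemma~\ref{l:special}, take $N_1=\lceil\ee^{2s\xi'}\rceil$ and $N_2=\lceil\ee^{2s\eta'}\rceil$. Let $1/\theta$ run through the real interval from $\lceil\ee^{2s(1-\varepsilon')}\rceil$ to $\lceil\ee^{2s(1+\varepsilon')}\rceil$. This describes a segment satisfying (i). On it, $\Omega_\tau(X)=K$ for $|\tau|\ge2$, and
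$\Omega_\tau(X)=\min\bigl(K,f_\tau(w/(2s))\bigr)+o(1)$ for $|\tau|\le1$, uniformly as $s\to\infty$. Properties (ii) and (iii) follow, with $\varepsilon$ uniform on $\KK$.
\end{proof}

\section{Construction of subspaces with prescribed exponents}\label{s:constr}

We prove Theorem~\ref{th:main}. Fix $\gamma\in\KK$. Let $G\ge\max(C_1,2K+2,s_0)$ be large in terms of $n$ and $\KK$. The constants $R_1,R_2,R_3$ below depend only on $n$, $\KK$ and $G$. The constant $R$ is chosen last, large in terms of all of them.

\subsection{Moves}

The subspace $A$ will be the graph of the limit of a sequence of rational matrices, each obtained from the previous one by a move. All these matrices will have norm at most $2\ee^{-G}$, so the condition on the norm in the definition of size is automatic.

\begin{defi}
Let $M$ have size at most $D$. A \emph{move} from $(M,D)$ is a pair $(M',D')$ such that $M'$ has size at most $D'$ and
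\[
D'\ge2D,\qquad\|M'-M\|\le\ee^{-GD},\qquad\Omega_\tau(M',D)\ge\gamma_\tau-1/D\quad\text{for all }\tau\in T.
\]
\end{defi}

\begin{lem}\label{l:translate}
If $M$ has size at most $D$ and $\|X\|\le\ee^{-GD}$, then
\[
|\Omega_\tau(M+X,D)-\Omega_\tau(X)|\le\frac{K(K+1)}{G-1}.
\]
\end{lem}

\begin{proof}
By Lemma~\ref{l:basic}(a) and (d), we have $\Psi_\tau(X,h)\ge GD$ for $h\ge0$, and $\Psi_\tau(M+X,h)\ge(G-1)D$ for $h\ge D$. In both quantities the infimum may therefore be restricted to $h\ge(G-1)D/K$. Such an $h$ exceeds $2D$, and Lemma~\ref{l:basic}(d) gives
\[
\Psi_\tau(M+X,h)\ge\Omega_\tau(X)(h-D)-D\ge\Omega_\tau(X)\,h-(K+1)D .
\]
In the same way $\Psi_\tau(X,h)\ge\Omega_\tau(M+X,D)\,h-(K+1)D$.
\end{proof}

We take $G$ so large that this error is less than $\varepsilon$.

\begin{lem}\label{l:step}
Let $M$ have size at most $D$. Let $E$ be an elementary matrix or zero, and let $\theta\in[0,\ee^{-GD}]$ be rational. If $D'\ge2D$ and $M+\theta E$ has size at most $D'$, then $(M+\theta E,D')$ is a move.
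\end{lem}

\begin{proof}
Lemmas~\ref{l:basic}(a) and~\ref{l:line} give $\Omega_\tau(\theta E)=K$ for $\tau\ne0$, and $\Omega_0(\theta E)\ge1-O(1/G)$. Since $\max_\KK\gamma_0<1$, we conclude by Lemma~\ref{l:translate} for $G$ large.
\end{proof}

The \emph{standard step} in the direction $E$ is the move of Lemma~\ref{l:step} with $\theta=1/\lceil\ee^{GD}\rceil$ and $D'=2nGD$. A \emph{round} is a succession of $dc$ standard steps. It multiplies $D$ by $Q=(2nG)^{dc}$.

\begin{lem}\label{l:tuned}
Let $M$ have size at most $D$, and let $\sigma\in T$. There is a move $(M',R_1D)$ such that $|\Omega_\sigma(M',D)-\gamma_\sigma|\le1/D$.
\end{lem}

\begin{proof}
Take the segment $I$ of Proposition~\ref{p:segment} with $s=GD$. By Lemma~\ref{l:translate}, we have $\Omega_\tau(M+X,D)>\gamma_\tau$ for all $X\in I$ and $\tau\ne\sigma$, and
\[
\Omega_\sigma(M+X_-,D)<\gamma_\sigma<\Omega_\sigma(M+X_+,D).
\]
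The segment $M+I$ lies on the line $M+X_-+\R E$. Here $M+X_-$ has size $O_{\KK,G}(D)$ and $\log\|E\|=O_{\KK,G}(D)$. By Lemmas~\ref{l:line} and~\ref{l:basic}(d), and since $\gamma_0<1$, there is $L=L(n,\KK,G)>1$ such that
\begin{equation}\label{tail}
\Psi_\sigma(M+X,h)\ge\gamma_\sigma h\qquad\text{for }X\in I\text{ and }h\ge LD .
\end{equation}
Hence the function
\[
\phi(X)=\min\Bigl(K,\ \inf_{D<h\le LD}\frac{\Psi_\sigma(M+X,h)}h\Bigr)
\]
satisfies $\phi(X_-)<\gamma_\sigma<\phi(X_+)$. Divide $I$ into $\lceil\ee^{(K+1)LD}\rceil$ equal parts. By Lemma~\ref{l:basic}(c), $\phi$ changes by at most $1/D$ between consecutive division points. So one of them, say $X$, satisfies $|\phi(X)-\gamma_\sigma|\le1/D$. By \eqref{tail}, $M'=M+X$ satisfies the required inequality. It is rational of size $O_{\KK,G}(D)$.
\end{proof}

\subsection{Construction of the subspace $A$}

Start from $M_0=0$ and $D_0=n\log2+C_0$. We define a sequence of moves $(M_k,D_k)$, grouped into \emph{stages}. Each stage is attached to a type, and each type is used infinitely often. The stage of type $\sigma$ which starts with the size bound $D$ has four parts.

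\medskip\noindent\textbf{Part 1.} Perform one round whose directions are all the elementary matrices.

\medskip\noindent\textbf{Part 2.} Perform the move of Lemma~\ref{l:tuned} for $\sigma$. Call the result $(M^\circ,D^\circ)$, so that $D^\circ=R_1QD$.

\medskip\noindent\textbf{Part 3.} Perform rounds whose directions are the members of $\EE_\sigma$, completed by zero matrices. Do as many as possible while keeping the size bound at most $\beta_\sigma D/(4G)$. As $\beta_\sigma>R$, there is at least one. Let $D^*$ be the size bound before the last round, and let $(M',D')$ be the pair after it. Then
\begin{equation}\label{sizes}
D^\circ\le D^*,\qquad D'=QD^*\le\frac{\beta_\sigma D}{4G}<Q^2D^*.
\end{equation}

\medskip\noindent\textbf{Part 4.} For real $a\ge GD'$, put
\[
M(a)=M'+\ee^{-a}E_{cd},\qquad\chi(a)=\sup_{D\le h\le D^*}\frac{\Psi_\sigma(M(a),h)}h .
\]
The directions of the last round, together with $E_{cd}$, form a $\sigma$-thick family by Lemma~\ref{l:examples}(b). Lemma~\ref{l:thick} gives
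\begin{equation}\label{closing}
\delta_\sigma(M(a),B)\ge\ee^{-2a}\qquad\text{whenever }h(B)\le D^*.
\end{equation}
Only finitely many $B$ are involved, so $\chi$ is finite and continuous. By \eqref{closing} and \eqref{sizes},
\[
\chi(GD')\le2GD'/D\le\beta_\sigma/2<\beta_\sigma-1 .
\]
On the other hand $M'-M^\circ$ lies in the span of $\EE_\sigma$. Lemma~\ref{l:thin} gives $B$ with $h(B)\le D^\circ$ and $\delta_\sigma(M',B)=0$. Thus $\chi(a)\ge a/D^\circ-1$. We can therefore fix $a\in[GD',\beta_\sigma D^\circ]$ with
\begin{equation}\label{exact}
\chi(a)=\beta_\sigma-1 .
\end{equation}
Choose a rational $\theta\in[\ee^{-a}-\ee^{-3a},\ee^{-a}]$ with denominator $\lceil\ee^{3a}\rceil$. The stage ends with the pair $(M'+\theta E_{cd},D'')$, where $D''=4na$. This is a move by Lemma~\ref{l:step}.

\medskip
The matrices $M_k$ converge to a matrix $M_\infty$, and
\begin{equation}\label{conv}
\|M_\infty-M_k\|\le2\ee^{-GD_k}.
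\end{equation}
We put $A=A_{M_\infty}$.

\subsection{Computation of the ordinary exponents}

\begin{lem}\label{l:round}
If a round starts with the size bound $D_k$ and its directions form a $\tau$-thick family, then $\Psi_\tau(M_\infty,D_k)\le QD_k$.
\end{lem}

\begin{proof}
Let the round end at $(M_l,D_l)$, so that $D_l=QD_k$. Its last coefficient is $\ee^{-a}$ with $2a\le D_l/2$. By Lemma~\ref{l:thick}, $\delta_\tau(M_l,B)\ge\ee^{-D_l/2}$ for $h(B)\le D_k$. By \eqref{conv}, $\delta_\tau(M_\infty,B)\ge\ee^{-D_l}$.
\end{proof}

Applied to Part 1 of each stage, this lemma shows that all the $\Psi_\tau(M_\infty,h)$ are finite. So $A$ is totally irrational.

Consider a stage of type $\sigma$, with the notation above, and let $D\le h\le D''$. Lemma~\ref{l:round}, applied to Part 1 of the next stage, gives for every $\tau$
\begin{equation}\label{crude}
\Psi_\tau(M_\infty,h)\le QD''\le R_2\beta_\sigma D .
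\end{equation}
We distinguish four cases.
\begin{itemize}
\item If $h\ge D^*$, then \eqref{crude} and \eqref{sizes} give $\Psi_\tau(M_\infty,h)\le R_3h$ for every $\tau$.
\item Let $h\le D^*$ and $\tau\not\ge\sigma$. The rounds of Part 3 are $\tau$-thick by Lemma~\ref{l:examples}(b). The first of them whose initial size bound is at least $h$ has initial size bound at most $R_1Qh$. Lemma~\ref{l:round} gives $\Psi_\tau(M_\infty,h)\le R_3h$, after increasing $R_3$ if necessary.
\item If $h\le D^*$ and $\tau>\sigma$, then \eqref{crude} gives $\Psi_\tau(M_\infty,h)\le R_2\beta_\sigma h\le(R_2/R)\beta_\tau h$.
\item Let $h\le D^*$ and $\tau=\sigma$. The choice of $\theta$ and \eqref{conv} give $\|M_\infty-M(a)\|\le\frac12\ee^{-2a}$. By \eqref{closing} and \eqref{exact},
\[
\sup_{D\le h\le D^*}\frac{\Psi_\sigma(M_\infty,h)}h=\beta_\sigma-1+O(1/D).
\]
\end{itemize}
If $R$ is large, the first three cases give $\Psi_\tau(M_\infty,h)\le(\beta_\tau-1)h$. The intervals $[D,D'']$ cover $[D_0,+\infty)$, and each type is used infinitely often. Hence $\limsup\Psi_\tau(M_\infty,h)/h=\beta_\tau-1$, and $\mu_\tau(A)=\beta_\tau$ by \eqref{limits}.

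\subsection{Computation of the uniform exponents}

By Lemma~\ref{l:thin}, $\Psi_\tau(M_k,h)=+\infty$ for $h\ge D_k$. For $D_{k-1}<h\le D_k$, inequality \eqref{conv} allows us to apply Lemma~\ref{l:basic}(c) to $M_k$ and $M_\infty$ with $\kappa=K$. Therefore
\[
\min\Bigl(K,\ \inf_{D_{k-1}<h\le D_k}\frac{\Psi_\tau(M_\infty,h)}h\Bigr)=\Omega_\tau(M_k,D_{k-1})+O(1/D_{k-1}).
\]
By the definition of a move, the right-hand side is at least $\gamma_\tau-o(1)$. It equals $\gamma_\tau+o(1)$ at Part 2 of the stages of type $\tau$. Since $\gamma_\tau<K$, formula \eqref{limits} gives $\hw_\tau(A)=\gamma_\tau$. This completes the proof of Theorem~\ref{th:main}.

\section{Algebraic independence of the exponents}\label{s:indep}

\begin{proof}[Proof of Theorem~\ref{th:open}]
The $C$-admissible families form an open set. It is not empty: for $t>C$, take $\gamma_\tau=t^{|\tau|^2}$ for $\tau\ne0$, and define $\gamma_0$ by $1/\gamma_0-1=3/(2t-2)$. Let $\KK$ be a closed ball of positive radius in this set, and let $R$ be given by Theorem~\ref{th:main}. The conditions on $\beta$ define an open set, which contains the point $\beta_\tau=(2R)^{|\tau|+1}$. Its product with the interior of $\KK$ lies in the image.
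\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:indep}]
For $2\le d\le n-2$, use Theorem~\ref{th:open} and the fact that a non-zero polynomial cannot vanish on a non-empty open set. For $d=1$ and $n\ge4$ the statement is Marnat's theorem, and the case $d=n-1$ follows by \eqref{dual}. For $n=2$ the uniform exponent is constant. For $n=3$, Jarn\'ik's identity and \eqref{dual} give an algebraic relation.
\end{proof}

\section{Inequalities of Jarn\'ik type}\label{s:jarnik}

We prove Theorem~\ref{th:jarnik}. As in Jarn\'ik's proof of his identity, we form sums and intersections of successive approximations.

For a rational subspace $B$, write $\ee^{-w(B)}$ for the sine of its last angle with $A$. For $t\ge0$, let $g_t$ be the identity on $A$ and multiplication by $\ee^t$ on $A^\perp$. Let $h_t(B)$ be the logarithm of the covolume of $g_t(B\cap\Z^n)$. If the $\lambda_i$ are the $\dim B$ singular values of the projection of $B$ to $A^\perp$, then
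\[
h_t(B)=h(B)+\tfrac12\sum_i\log\bigl(1+(\ee^{2t}-1)\lambda_i^2\bigr).
\]
The $\lambda_i$ are the sines of the principal angles, together with $\max(0,\dim B-d)$ values equal to $1$. Consequently
\begin{align}
h_t(B)&\ge h(B)+\max(0,\dim B-d)\,t,\quad\text{with equality up to $O(1)$ if }t\le w(B),\label{h1}\\
h_t(B)&\ge h(B)+t-w(B).\label{h2}
\end{align}
We also use the submodularity of covolumes in a Euclidean lattice (see \cite{Gr}):
\begin{equation}\label{sub}
h_t(B\cap B')+h_t(B+B')\le h_t(B)+h_t(B').
\end{equation}

\subsection{Lower bound for $\hw_0$}

Fix $\xi>1/(\hw_{1,0}-1)$ and $\eta>1/(\hw_{0,1}-1)$. Let $w$ be large, and put $h=(1+\xi+\eta)w$ and $t=h+w$. To prove (i), it suffices to find a rational $B$ of dimension $d$ with
\begin{equation}\label{goal}
h(B)\le h+O(1),\qquad w(B)-h(B)\ge w-O(1).
\end{equation}
Let $B_\pm$ have minimal height among the rational subspaces of dimension $d\pm1$ with $w(B_\pm)\ge t$. They exist because rational subspaces are dense.

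$\bullet$ \emph{First case: $h(B_-)>\xi w$.} Since $\hw_{1,0}>1+1/\xi$, there is $B'$ of dimension $d-1$ with
\[
h(B')<h(B_-),\qquad w(B')-h(B')\ge(1+1/\xi)\,h(B_-).
\]
By minimality, $t'=w(B')<t$. The subspace $B=B_-+B'$ has dimension at least $d$. By \eqref{sub} and \eqref{h1},
\[
h_{t'}(B)\le h(B_-)+h(B')+O(1)\le t'-w+O(1).
\]
So $\dim B=d$ by \eqref{h1}, and \eqref{goal} follows from \eqref{h1} and \eqref{h2}.

$\bullet$ \emph{Second case: $h(B_+)>\eta w$.} Apply the first case to $A^\perp$, using \eqref{dual}.

$\bullet$ \emph{Third case: $h(B_-)\le\xi w$ and $h(B_+)\le\eta w$.} By \eqref{h1},
\[
h_t(B_-)+h_t(B_+)\le(\xi+\eta)w+t+O(1)=2h+O(1)<2t .
\]
By \eqref{sub} and \eqref{h1}, the dimension of $B_-+B_+$ is at most $d+1$, so $B_-\subset B_+$. Apply Minkowski's theorem to the quotient of $g_t(B_+\cap\Z^n)$ by $g_t(B_-\cap\Z^n)$, which has rank two. We get a rational $B$ of dimension $d$ between $B_-$ and $B_+$ with
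\[
h_t(B)\le\tfrac12\bigl(h_t(B_-)+h_t(B_+)\bigr)+O(1)\le h+O(1).
\]
Again \eqref{goal} follows from \eqref{h1} and \eqref{h2}. This proves (i).

\subsection{Lower bounds for $\hw_{1,0}$ and $\hw_{0,1}$}

By \eqref{dual} it suffices to treat $\hw_{1,0}$. Fix $\omega\in(1/2,\hw_0)$. Let $(B_k)$ be rational subspaces of dimension $d$ realising the successive records of $w(B)-h(B)$ as the height increases, and write $h_k=h(B_k)$ and $w_k=w(B_k)$. Both sequences increase to infinity, and $w_k-h_k\ge\omega h_{k+1}$ for large $k$.

Let $I_k=B_k\cap B_{k+1}$. With $t=w_k$, the inequalities \eqref{sub} and \eqref{h1} give
\[
h(I_k)+(d-\dim I_k)\,w_k\le h_k+h_{k+1}+O(1).
\]
As $\omega>1/2$, for large $k$ this forces
\[
\dim I_k=d-1,\qquad0\le h(I_k)\le(1-\omega)h_{k+1}+O(1).
\]
This holds for every $\omega\in(1/2,\hw_0)$, so $\hw_0\le1$ and $\omega<1$.

Let $h$ be large, and choose $k$ with $(1-\omega)h_k<h\le(1-\omega)h_{k+1}$. Put $r=1/(d-1)$ and $W=\bigl(\frac\omega{1-\omega}+r\bigr)h$. Since $r\le1\le\omega/(1-\omega)$, we have
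\begin{equation}\label{W}
w_k-h_k+rh\ge W,\qquad w_{k+1}-h\ge(1+\omega)h_{k+1}-h\ge\frac{2\omega}{1-\omega}\,h\ge W .
\end{equation}
It suffices to find a rational $B$ of dimension $d-1$ with $h(B)\le h+O(1)$ and $w(B)-h(B)\ge W-O(1)$.

If $h_k\ge(1+r)h$, take $B=I_{k-1}$. It satisfies $h(B)\le h+O(1)$. It lies in $B_k$, so $w(B)\ge w_k$, and \eqref{W} concludes.

Otherwise consider the lattice $\bigwedge^{d-1}(B_k\cap\Z^n)$, of rank $d$ and covolume $\ee^{(d-1)h_k}$. By Minkowski's theorem it contains a non-zero vector $z=z_1+z_2$ such that $z_1$ lies on the line $\bigwedge^{d-1}I_k$, $z_2$ is orthogonal to this line, and
\[
\|z_1\|\ll\ee^h,\qquad\|z_2\|\ll\ee^{h_k-rh}\le\ee^h .
\]
Every vector of this lattice is decomposable. So $z$ is a non-zero integer multiple of the primitive Pl\"ucker vector of a rational subspace $B$ of dimension $d-1$, and $h(B)\le h+O(1)$. As $I_k\subset B_{k+1}$, we obtain from \eqref{W}
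\[
H(B)\,\ee^{-w(B)}\le\operatorname{dist}\bigl(z,\textstyle\bigwedge^{d-1}A\bigr)
\ll\|z_1\|\,\ee^{-w_{k+1}}+\|z_2\|\,\ee^{-w_k}\ll\ee^{-W}.
\]
Letting $\omega$ tend to $\hw_0$ proves (ii), and completes the proof of Theorem~\ref{th:jarnik}.

\end{document}
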